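\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,palatino}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
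\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\begin{document}

\title{Mirror symmetry with branes by triples of divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short geometric proof of the symmetry, found by Hausel, Mellit and Pei, of the equivariant indices which pair the components of the $\mathrm{U}(1,1)$ Higgs moduli space with the even exterior powers of the Dirac bundle. Each index is a sum of integrals over spaces of triples of divisors on the curve. The symmetry exchanges two of the divisors. None of the integrals has to be evaluated.
\end{abstract}

\section{Introduction}

In a paper of 2017, Hausel, Mellit and Pei \cite{HMP} tested a mirror symmetry proposal of Hitchin by proving that two families of equivariant indices agree. They obtained the agreement from a functional equation, which they described as mysterious. In this note it is obtained by exchanging two factors in a product of varieties.

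Moduli spaces of Higgs bundles go back to Hitchin's paper \cite{Hi1} of 1987. Their Langlands duality was related to mirror symmetry in \cite{HT}, and in 2006 Kapustin and Witten \cite{KW} predicted that it takes complex Lagrangian branes to hyperholomorphic ones. Over the generic part of the Hitchin base the duality is a Fourier--Mukai transform \cite{DP}. For $\GL_2$ it has recently been extended to all reduced spectral curves \cite{To}. Equivariant indices localize to the nilpotent cone, which lies outside these loci, and they have been used to test mirror pairs in \cite{HMP} and \cite{HH}.

Throughout, $C$ is a smooth projective curve over $\C$ with genus $g\geq 2$ and canonical bundle $K$, and $C_m$ is its $m$th symmetric product. The group $\T=\C^\times$ scales the Higgs field on the moduli space $\M(\GL_2)$ of semistable Higgs bundles of rank $2$ and degree $0$. The index of an equivariant sheaf on a $\T$-variety $X$ is
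$$\chi_\T(X;\calF)=\sum_{k,n}(-1)^k\dim H^k(X;\calF)^{-n}\,t^n,$$
where the superscript $-n$ selects a weight space. For $0\leq i<g-1$ the Lagrangian $L_i\subset\M(\GL_2)$ consists of the sums of line bundles $M_1\oplus M_2$ with $\deg M_1=g-1-i$ and with an off-diagonal Higgs field. Its mirror, according to \cite[\S 7]{Hi2}, is the exterior power $\Lambda_i=\Lambda^{2i}\bV$ of the Dirac bundle, supported on $\M(\SL_2)\subset\M(\GL_2)$. Put $\calL_i=\calL^2\otimes\calO_{L_i}$, where $\calL$ is the determinant line bundle. We use the equivariant structures of \cite{HMP}, which are recalled in Section~\ref{background}.

\begin{theorem}\label{mainth}
If $0\leq i,j<g-1$, then
$$\chi_\T(\M(\GL_2);\calL_j\otimes\Lambda_i)=\chi_\T(\M(\GL_2);\calL_i\otimes\Lambda_j)\in t^{2(g-1-i-j)}\,\Z[[t]].$$
\end{theorem}

This is the main theorem of \cite{HMP}, with one correction. There the common value is said to lie in $\Z[[t]]$. That holds when $i+j\leq g-1$, and it holds for all $i,j$ once $\calL$ is twisted by the character $t^{g-1}$. Without a twist it can fail: for $g=4$ and $i=j=2$ the series begins with $81t^{-2}$. The equality is not affected.

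The only earlier proof we know is the original one. It computes the Chern characters and the Todd class involved in Macdonald's generators of $H^*(C_{2i})$, converts the index into a double contour integral by a formula of Zagier, and then finds an algebraic change of variables which interchanges $i$ and $j$. Our proof uses none of these steps. It needs a lemma on exterior powers, proved below from the K\"unneth formula, and the calculation of one first Chern class.

The idea comes from Hitchin's description of a generic fibre in \cite[\S 7]{Hi2}. Over a quadratic differential $q$ with simple zeros, a point of $L_i$ selects a set $D$ of $2i$ zeros of $q$, while $\Lambda_j$ is a sum of lines labelled by the sets $D'$ of $2j$ zeros. So the index should be computed on a space of triples of divisors
$$(D\cap D',\ D\setminus D',\ D'\setminus D),$$
and interchanging $i$ and $j$ should interchange the last two. We show that in $K$-theory this is true over the whole Hitchin base, including $q=0$.

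Section~\ref{background} contains the definitions. In Section~\ref{computation} we move the index to the spaces of triples, and in Section~\ref{symmetry} we read off the theorem. Section~\ref{pole}, which is not part of the proof, gives the example with a pole.

\medskip
\noindent{\bf Acknowledgements.} Besides Hitchin's description, the closest earlier idea is that of Hameister, Luo and Morrissey \cite[\S 7]{HLM}. Over an open subset of the Hitchin base they write the exterior algebra of the Dirac bundle as a direct image from a cover. Lemma~\ref{wedge} is a relative form of a known kind of calculation with tautological bundles, and we do not claim it as new; see \cite{Mac} for differential forms, and compare \cite{OS}, \cite[\S 6]{MN} and \cite[\S 4]{ENP}. The division by the Vandermonde determinant in its proof is Solomon's argument \cite{So}.

\section{Background}\label{background}

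We also write $t$ for the character of weight $-1$, and we put $\omega=t^{-1}K$. Every projection $C\times S\to S$ is called $\pi$. Pull-backs and tensor signs are usually omitted. In equivariant $K$-theory, $f_!$ is the direct image, $\lambda^k$ is the $k$th exterior power, $\lambda_s=\sum_k s^k\lambda^k$ and $\Sym=\sum_k\Sym^k$. The variety of line bundles of degree $d$ on $C$ is $\J_d$.

Let $\bE\to\bE\omega$ be an equivariant family of stable $\SL_2$ Higgs bundles on $C\times S$, so that $\det\bE$ is the pull-back of a line bundle $\delta$ on $S$. The only non-zero direct image of this two-term complex is the Dirac bundle $\bV=R^1\pi_*(\bE\to\bE\omega)$; see \cite[Corollary 3.5]{Ha}. By definition \cite[\S 2]{HMP}, the pull-backs of $\calL$ and $\Lambda_j$ to $S$ are
\begin{equation}\label{defs}
\calL=\delta^{1-g}(\det R\pi_*\bE)^{-1},\qquad \Lambda_j=(t\delta^{-1})^j\Lambda^{2j}\bV .
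\end{equation}
The way in which these sheaves are extended beyond the stable locus of $\M(\SL_2)$ will not matter.

Fix $0\leq i<g-1$. We recall the classical description of $L_i'=L_i\cap\M(\SL_2)$ from \cite[\S\S 7, 10]{Hi1}. Its points are the bundles $M\oplus M^{-1}$ with $\deg M=g-1-i>0$, where the Higgs field has entries $\phi\in H^0(M^{-2}K)$ and $\phi'\in H^0(M^2K)$. Semistability means $\phi\neq0$, and it implies stability. An isomorphism class amounts to the line bundle $M$, the divisor $D$ of $\phi$, and the product $\phi\phi'\in H^0(K^2(-D))$. The pairs $(M,D)$ form the smooth projective variety
$$F=\{(M,D)\in\J_{g-1-i}\times C_{2i}\ :\ M^{-2}K\cong\calO(D)\},$$
which is an \'etale cover of $C_{2i}$ of degree $4^g$ (disconnected if $i=0$). From now on $D\subset C\times F$ is the universal divisor. Then $L_i'$ is the total space of the weight two vector bundle
$$W=\pi_*\omega^2(-D)$$
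on $F$. There is no higher direct image, as $4g-4-2i>2g-2$.

Let $P$ be the pull-back to $C\times F$ of a normalized Poincar\'e bundle, with weight zero, and put
\begin{equation}\label{family}
P'=P\omega^{-1}(D),\qquad \bE=P\oplus P',\qquad \delta=PP'.
\end{equation}
The line bundle $\delta$ is trivial on the fibres of $\pi$, so it comes from $F$. On $C\times L_i'$ the canonical section of $\calO(D)$ and the tautological section of $\omega^2(-D)$ are equivariant maps $P\to P'\omega$ and $P'\to P\omega$. They make $\bE$ the family parametrized by $L_i'$, and we apply \eqref{defs} to it.

The first reduction, which is also the first step in \cite{HMP}, is
\begin{equation}\label{reduction}
\chi_\T(\M(\GL_2);\calL_i\otimes\Lambda_j)=\chi_\T(L_i';\calL^2\Lambda_j)=\chi_\T(F;\calL^2\Lambda_j\Sym W^*).
\end{equation}
For the first equality, let $\M^0\supset L_i$ be the smooth variety of stable Higgs bundles with trace-free Higgs field. Inside it $\M(\SL_2)$ is a fibre of $\det:\M^0\to\J_0$. Tensoring with line bundles of degree zero preserves $L_i$, so $\det|_{L_i}$ is a submersion and the intersection $L_i'$ is transverse in $\M^0$. For the second equality, filter by the powers of the ideal of the zero section $F\subset L_i'$. As $W$ has positive weight, this filtration is finite in each weight. In particular the index lies in $\Z((t))$.

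\begin{remark}
In \eqref{reduction} the tensor product is the ordinary one, as in the computation of \cite{HMP}. The stable locus of $\M(\GL_2)$ is $\M^0\times H^0(K)$. So the derived tensor product would multiply every index by the same Koszul factor $(1-t)^g$, and Theorem~\ref{mainth} holds with either reading.
\end{remark}

\section{Computation for $i<g-1$}\label{computation}

In this section $\T$ acts trivially on all varieties. For a line bundle $N$ and a relative effective divisor $A$ on $C\times S$, let $N^{[A]}=\pi_*(N|_A)$. This is a vector bundle of rank $\deg A$, and its class is
\begin{equation}\label{taut}
N^{[A]}=\pi_!N-\pi_!N(-A).
\end{equation}
For cohomology classes $x,y$ of degree two on $C\times S$ we write $\langle x,y\rangle=\pi_*(x\cup y)$. Inside this symmetric pairing, line bundles and divisors stand for their first Chern classes.

\begin{definition}\label{defI}
For $a,b,c\geq0$ let $Y=C_a\times C_b\times C_c$. Let $A_1,A_2,A_3\subset C\times Y$ be the three universal divisors, and let $Z=A_1+A_2+A_3$. Define $\ell\in H^2(Y;\Q)$ by
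$$2\ell=\langle A_1,A_2\rangle+\langle A_1,A_3\rangle+\langle A_2,A_3\rangle-\langle K-Z,K-Z\rangle,$$
and put
$$I(a,b,c)=t^{2g-2-a-b-c}\int_Y e^{\ell}\,\ch\lambda_{-t^2}\big((K^2)^{[Z]*}\big)\td(Y)\ \in\ t^{2g-2-a-b-c}\,\Q[t].$$
\end{definition}

\begin{proposition}\label{formula}
For $0\leq i<g-1$ and $j\geq0$,
$$\chi_\T(\M(\GL_2);\calL_i\otimes\Lambda_j)=\frac{4^g}{(1-t^2)^{3g-3}}\sum_{a=0}^{2\min(i,j)}I(a,\,2i-a,\,2j-a).$$
\end{proposition}

The proof uses the following lemma, which trades an exterior power for a symmetric product of the curve.

\begin{lemma}\label{wedge}
Let $S$ be smooth and projective, and let $N,Q$ be equivariant line bundles on $C\times S$. Let $A$ be the universal divisor of $C_m$, and let $p:C_m\times S\to S$ be the projection. Then
$$\lambda^m\big(\pi_!N-\pi_!(NQ^{-1})\big)=p_!\big(\det N^{[A]}\cdot\lambda_{-1}(Q^{[A]*})\big).$$
\end{lemma}

\begin{proof}
Let $\rho:C^m\times S\to C_m\times S$ be the quotient by the symmetric group $\fS_m$. Put $\widetilde N=N_1\oplus\dots\oplus N_m$, where $N_r$ is $N$ pulled back along the $r$th factor, and define $\widetilde Q$ likewise. Away from the diagonals, evaluation at the $m$ points identifies $\rho^*N^{[A]}$ with $\widetilde N$ and $\rho^*Q^{[A]}$ with $\widetilde Q$. We claim that the resulting identification over the reduced divisors extends to an isomorphism
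\begin{equation}\label{descent}
\det N^{[A]}\otimes\Lambda^kQ^{[A]*}\ \cong\ \big(\rho_*(\det\widetilde N\otimes\Lambda^k\widetilde Q^*)\big)^{\fS_m}.
\end{equation}

Both sides are torsion free, so this can be checked in an analytic neighbourhood of a point of $C_m\times S$. Cover the support of the divisor by disjoint discs, choose an injective coordinate $x$ on their union, and trivialize $N$ and $Q$. The two sides become $\Lambda^{m-k}\calO^{[A]}$ and the invariant sections of $\Lambda^{m-k}(\calO e_1\oplus\dots\oplus\calO e_m)$. The basis $1,x,\dots,x^{m-1}$ of $\calO^{[A]}$ evaluates to the invariant sections $v_n=\sum_r x_r^ne_r$, and
$$v_0\wedge\dots\wedge v_{m-1}=\Delta\, e_1\wedge\dots\wedge e_m,\qquad \Delta=\prod_{r<s}(x_s-x_r).$$
Away from the diagonals, expand an invariant section as $\alpha=\sum_J f_Jv_J$, where the $v_J$ are the wedge products of $m-k$ of the $v_n$. Wedging $\alpha$ with the product complementary to $v_J$ shows that $f_J\Delta$ is holomorphic and alternating. It is therefore divisible by $\Delta$, so $f_J$ is holomorphic and symmetric. Thus the $v_J$ are a basis of both sides of \eqref{descent}, which proves the claim.

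The bundle $\det\widetilde N\otimes\Lambda^k\widetilde Q^*$ is the direct sum of the translates under $\fS_m$ of the line bundle
$$N_1\cdots N_{m-k}\,(NQ^{-1})_{m-k+1}\cdots(NQ^{-1})_m .$$
The stabilizer $\fS_{m-k}\times\fS_k$ of this summand permutes the factors, twisted by the sign character of $\fS_{m-k}$. (The two signs of $\fS_k$ cancel.) By \eqref{descent} and the K\"unneth formula,
$$Rp_*\big(\det N^{[A]}\otimes\Lambda^kQ^{[A]*}\big)\cong\Lambda^{m-k}R\pi_*N\otimes\Sym^kR\pi_*(NQ^{-1}).$$
Here the powers of complexes of vector bundles are taken in the graded sense, so they represent $\lambda^{m-k}$ and $\Sym^k$ in $K$-theory. Take the alternating sum over $k$ and use $\lambda^m(x-y)=\sum_k(-1)^k\lambda^{m-k}(x)\Sym^k(y)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{formula}]
On $F$ the class of $\bV$ is $\pi_!(\bE\omega)-\pi_!\bE=V'+V''$, where
\begin{equation}\label{split}
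V'=\pi_!(P'\omega)-\pi_!P,\qquad V''=\pi_!(P\omega)-\pi_!P'.
\end{equation}
Hence $\lambda^{2j}\bV=\sum_{a+c=2j}\lambda^aV'\cdot\lambda^cV''$. Fix $a$ and $c$, and let $b=2i-a$. Apply Lemma~\ref{wedge} to $\lambda^aV'$ with $(N,Q)=(P'\omega,\calO(D))$, and to $\lambda^cV''$ with $(N,Q)=(P\omega,\omega^2(-D))$. Call the two universal divisors $A_1$ and $A_3$. By base change and the projection formula, the contribution of $(a,c)$ to \eqref{reduction} is the index on $C_a\times F\times C_c$ of
\begin{equation}\label{three}
\lambda_{-1}\big(\calO(D)^{[A_1]*}\big)\ \cdot\ \Big(\lambda_{-1}\big(\omega^2(-D)^{[A_3]*}\big)\Sym W^*\Big)\ \cdot\ \calN,
\end{equation}
where $\calN$ is the line bundle
$$\calN=\calL^2\,(t\delta^{-1})^j\,\det(P'\omega)^{[A_1]}\,\det(P\omega)^{[A_3]}.$$
We take the three factors of \eqref{three} in turn.

\smallskip
{\em The first factor cuts out the space of triples.} The canonical section of $\calO(D)$ induces a section of the rank $a$ bundle $\calO(D)^{[A_1]}$. Its zero scheme $X$ represents the condition $A_1\subset D$, that is, $D=A_1+A_2$ for a unique relative effective divisor $A_2$ of degree $b$. So $X$ is empty if $b<0$. Otherwise
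$$X=Y\times_{C_{2i}}F,\qquad Y=C_a\times C_b\times C_c,$$
is an \'etale cover of $Y$ of degree $4^g$, and it is smooth of codimension $a$ in $C_a\times F\times C_c$. In both cases the Koszul complex shows that the first factor is the class of $\calO_X$. We may therefore assume $b\geq0$ and compute the index of the other two factors on $X$, where $D+A_3=Z$.

\smallskip
{\em The second factor depends only on $Z$.} Using \eqref{taut} twice, we get
$$\omega^2(-D)^{[A_3]}-W=-\pi_!\omega^2(-Z)=(\omega^2)^{[Z]}-(3g-3)t^{-2}.$$
Since $\Sym W^*$ is the inverse of $\lambda_{-1}(W^*)$ as a power series in $t$, the second factor equals
\begin{equation}\label{second}
(1-t^2)^{-(3g-3)}\,\lambda_{-t^2}\big((K^2)^{[Z]*}\big).
\end{equation}

\smallskip
{\em The third factor gives $\ell$.} We write equivariant first Chern classes additively. Let $u=c_1(t^{-1})$, so that $\omega=K+u$ and $e^{-u}=t$. If $y$ is $u$ or is pulled back from $X$, then $\langle x,y\rangle=(\deg x)\,y$, where $\deg x$ is the degree along $C$. Grothendieck--Riemann--Roch and \eqref{taut} give
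\begin{equation}\label{grr}
2c_1(\pi_!N)=\langle N,N-K\rangle,\qquad 2c_1(N^{[A]})=\langle A,2N-A-K\rangle .
\end{equation}
By \eqref{family} we have $2P=\delta+(\omega-D)$ and $2P'=\delta-(\omega-D)$. It follows that $2c_1(\pi_!\bE)=\frac12\langle\omega-D,\omega-D\rangle-(2g-2)\delta$, and that
\begin{align*}
2c_1(\calL^2)&=-\langle\omega-D,\omega-D\rangle,\\
2c_1\big((t\delta^{-1})^j\big)&=-(a+c)(\delta+u),\\
2c_1\big((P'\omega)^{[A_1]}\big)&=\langle A_1,A_2\rangle+a(\delta+u),\\
2c_1\big((P\omega)^{[A_3]}\big)&=\langle A_3,2\omega-D-A_3\rangle+c(\delta+u).
\end{align*}
Adding these lines and completing the square, we find
$$2c_1(\calN)=\langle A_1,A_2\rangle+\langle D,A_3\rangle-\langle\omega-Z,\omega-Z\rangle=2\ell-2(2g-2-a-b-c)\,u .$$
Thus the equivariant Chern character of $\calN$ is
\begin{equation}\label{third}
t^{2g-2-a-b-c}\,e^{\ell}.
\end{equation}

\smallskip
The classes \eqref{second}, \eqref{third} and $\td(X)$ are all pulled back from $Y$. By Hirzebruch--Riemann--Roch on $X$, the contribution of $(a,c)$ is therefore $4^g(1-t^2)^{-(3g-3)}I(a,b,c)$.
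\end{proof}

\section{The symmetry for $i,j<g-1$}\label{symmetry}

\begin{proposition}\label{perm}
The Laurent polynomial $I(a,b,c)$ is invariant under all permutations of $a,b,c$.
\end{proposition}

\begin{proof}
A permutation of the factors of $C_a\times C_b\times C_c$ permutes $A_1,A_2,A_3$. It preserves the divisor $Z$, the class $\ell$ and the Todd class in Definition~\ref{defI}.
\end{proof}

Theorem~\ref{mainth} needs only the transposition of the last two factors.

\begin{corollary}
For $0\leq i,j<g-1$ the index $\chi_\T(\M(\GL_2);\calL_i\otimes\Lambda_j)$ is symmetric in $i$ and $j$, and it lies in $t^{2(g-1-i-j)}\Z[[t]]$.
\end{corollary}

\begin{proof}
In Proposition~\ref{formula} the range of summation is symmetric in $i$ and $j$, and so is each term by Proposition~\ref{perm}. The $a$th term lies in $t^{2(g-1-i-j)+a}\Q[t]$. The coefficients of the index are integers by \eqref{reduction}.
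\end{proof}

\begin{remark}
The proof gives a finer statement. On $L_i'$ the complex $\bE\to\bE\omega$ is the direct sum of $P\to P'\omega$ and $P'\to P\omega$. So \eqref{split} comes from a splitting $\bV=V'\oplus V''$ into bundles of ranks $2i$ and $4g-4-2i$, and $\Lambda_j|_{L_i'}$ is graded by the exterior degree $a$ in $V'$. The symmetry holds for each $a$ separately.
\end{remark}

\section{A pole for $i+j>g-1$}\label{pole}

We finish by showing that negative powers of $t$ do occur in Theorem~\ref{mainth}.

\begin{example}
Let $g=4$ and $i=j=2$, so that $P$ has degree $1$ along $C$. On $F$ the group $\T$ acts on $\calL^2$ by the character $t^2$, and it acts trivially on $t\delta^{-1}$ and on $V'$. Moreover
$$V''=t^{-1}\,\pi_*(PK)+t\,R^1\pi_*\big(PK^{-1}(D)\big),$$
where both bundles have rank $4$. The lowest term of \eqref{reduction} is therefore $t^{-2}\chi(F;G)$, where, forgetting the action,
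$$G=\calL^2\delta^{-2}\det\pi_!(PK)=(\det\pi_!P)^{-2}\,(\det\pi_!P^{-1})^{-2}\,\det\pi_!(PK).$$
Here we used that $P'=\delta P^{-1}$ and that $\pi_!P^{-1}$ has rank $-4$. Each of the three determinants is pulled back from $\J_1$, where by \eqref{grr} its class is $-\theta$, with $\theta$ the principal polarization. So $G$ is the pull-back of a line bundle of class $3\theta$. The map $F\to\J_1$ is an \'etale base change of the Abel--Jacobi map $C_4\to\J_4$, hence a birational morphism of smooth projective varieties. We conclude that
$$\chi(F;G)=\int_{\J_1}e^{3\theta}=81,$$
and the index begins with $81t^{-2}$.
\end{example}

\end{document}
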